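\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\W{{\mathcal W}}
\def\diff{{\rm Diff}^+(S^1)}
\def\diffc{{\rm Diff}_c}
\def\mob{\text{\rm M\"ob}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf When Do the Local Algebras Determine\\ the Diffeomorphism Symmetry?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diffeomorphism symmetry of a conformal net is known to be unique
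among the projective representations of $\diff$ which are covariant,
local, strongly continuous and extend the given M\"obius symmetry.
We prove that, for every conformal net, locality and continuity can be
removed from this list. The last condition can be removed as well if and
only if the net has no currents, i.e.\ if $1$ is not an eigenvalue of the
conformal Hamiltonian. For such nets covariance alone determines the
symmetry, and the local algebras alone determine the vacuum state. In
particular, the unitaries which normalize all local algebras of a
Virasoro net are the scalars, and for the moonshine net they form, modulo
scalars, the Monster group.
\end{abstract}

\section{Introduction}

How much must one know about a chiral conformal field theory in order to
recover its $\diff$ symmetry?

In the operator algebraic approach such a theory is a conformal net. It
consists of von Neumann algebras $\A(I)$ attached to the intervals of
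$S^1$, a vacuum vector $\Omega$, a representation $U$ of the M\"obius
group, and a projective unitary representation $V$ of $\diff$. Four things
are required of $V$:
\begin{itemize}
\item[(a)] \emph{covariance}: $V(\gamma)\A(I)V(\gamma)^*=\A(\gamma I)$;
\item[(b)] \emph{locality}: $V(\gamma)$ commutes with $\A(I)$ if $\gamma$
fixes $I$ pointwise;
\item[(c)] \emph{strong continuity};
\item[(d)] \emph{agreement with $U$} on the M\"obius group.
\end{itemize}
Carpi and Weiner \cite[Theorems 3.3 and 5.5]{CW} showed that (a)--(d)
determine $V$ for Virasoro nets and for $4$-regular nets. Weiner
\cite{We1} removed the regularity assumption; see also \cite{CKLW}, and
\cite{CGH} for graded-local nets. These theorems use all four conditions.
Through (d) they take the vacuum as given. The closest result we know in
which the vacuum is not given is Weiner's algebraic Haag theorem
\cite{We2}: if a unitary carries the local algebras of a split M\"obius
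covariant net onto those of another net, then \emph{some} unitary does so
and also matches the vacua. This determines the isomorphism class of the
theory, but not the vector $\Omega$ or the representation $V$. As pointed
out in \cite{We2}, the Weyl operators of a free field preserve every local
algebra and yet move the vacuum.

Our main result has two parts, neither of which involves a regularity
assumption. First, for every conformal net, a homomorphism with property
(a) automatically has property (b), and (a) together with (d) forces it
to be $V$ (Theorem \ref{general}). Second, (a) \emph{alone} forces it to
be $V$ if and only if the net has no currents (Theorems \ref{nocurrents}
and \ref{iff}). Thus uniqueness fails only when there are Weyl operators
of currents to spoil it. We do not classify all solutions of (a) in that
case.

The second part rests on a rigidity property of nets without currents.
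An automorphism of a single local algebra $\A(J)$ which preserves $\A(I)$
for every $I\subset J$ necessarily preserves the vacuum state, and extends
to an internal symmetry. Consequently, for these nets, \emph{every}
unitary which matches the local algebras also matches the vacua
(Corollary \ref{haag}). This applies to all Virasoro nets and to the
moonshine net (Corollary \ref{examples}).

We proceed in the following order. Sect.~\ref{prel} fixes notation and
states the results that we quote. In Sect.~\ref{short} we show that an
automorphism as above disturbs the vacuum only slightly on small
intervals, and that its scaling limits are internal symmetries. The use of
such limits comes from \cite{We2}. In Sect.~\ref{fields} we deduce that
a field of lowest weight which is fixed by the scaling limits can only be
shifted by a constant. As in Fredenhagen and J\"or\ss\ \cite{FJ} and Carpi
\cite{Ca}, the field is approximated by averages of rescaled bounded
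operators. The difficulty is that nothing is known about the energy of
the transformed vacuum. We overcome it by a cluster estimate, with the
exact vacuum exponent, for matrix elements between the two vacua
(Proposition \ref{cluster}). Sect.~\ref{without} treats nets without
currents, Sect.~\ref{arbitrary} treats arbitrary nets, and
Sect.~\ref{weyl} shows that currents always produce further
diffeomorphism symmetries.

\section{Preliminaries}\label{prel}

\subsection{M\"obius covariant nets}

We use the definition of a M\"obius covariant net $(\A,U)$ given in
\cite[Sect.~2.1]{CW}, and its standard consequences: the Reeh--Schlieder
and Bisognano--Wichmann properties, Haag duality, additivity,
irreducibility and factoriality. Intervals are open, nonempty and nondense.
The Hilbert space $\H$ is separable and infinite dimensional, with scalar
product linear in the second variable. We write $\omega$ for the vacuum
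state and for its restrictions, and $\Delta_I$ for the modular operator
of $(\A(I),\Omega)$.

Put $\H_n=\ker(L_0-n)$, so that $\H_0=\CC\Omega$, and
\[
d=\min\{n\geq1:\H_n\neq0\}.
\]
The net has \textbf{no currents} if $\H_1=0$, and \textbf{finite
multiplicities} if all $\H_n$ are finite dimensional. We denote by $G$ the
group of \textbf{internal symmetries}, i.e.\ of unitaries which fix
$\Omega$ and normalize every $\A(I)$. They commute with $U$. Two elementary
facts will be used repeatedly.

\begin{lemma}\label{elementary}
Let $J$ be an interval.
\begin{itemize}
\item[(i)] A unitary $v$ which fixes $\Omega$ and normalizes $\A(I)$ for
all $I\subset J$ belongs to $G$.
\item[(ii)] If $\varphi$ is a normal state of $\A(J)$ and the lengths of
$I_n\subset J$ tend to zero, then $\|(\varphi-\omega)|_{\A(I_n)}\|\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The unitary commutes with $\Delta_I^{it}$ for $I\subset J$. The
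dilations of these intervals generate $\mob$. So $v$ commutes with $U$,
and therefore normalizes all local algebras.

(ii) Let $b_n\in\A(I_n)$ be contractions. Every subsequence has a
subsequence along which $I_n$ tends to a point $p$ and $b_n$ converges
weakly. The limit commutes with $\A(I)$ whenever $p\notin\overline I$. By
additivity, duality and factoriality it is a scalar. Hence
$(\varphi-\omega)(b_n)\to0$.
\end{proof}

We identify $S^1\setminus\{-1\}$ with $\RR$ through
$e^{i\vartheta}\mapsto\tan(\vartheta/2)$. Let $U_{x,r}$ represent the
M\"obius transformation $y\mapsto x+ry$, and set
\[
I_{x,r}=(x-r,x+r),\qquad \iota_{x,r}=\Ad U_{x,r},\qquad
\M=\A(I_{0,1}),\qquad \Delta=\Delta_{I_{0,1}}.
\]
The following formula, pointed out by Schroer and Wiesbrock, is proved by
Buchholz, D'Antoni and Longo \cite[Theorem 2.3]{BDL}. We have rotated
their statement by a right angle.
\begin{equation}\label{BDL}
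\Delta^{1/4}\iota_{0,t}(b)\Omega=t^{L_0}\Delta^{1/4}b\Omega
\qquad(b\in\M,\ 0<t\leq1).
\end{equation}

A M\"obius covariant subnet $\B\subset\A$ restricts to a M\"obius covariant
net on $\H_\B=\overline{\B(S^1)\Omega}$, and the restriction is injective
on each $\B(I)$. There is a vacuum preserving conditional expectation of
$\A(I)$ onto $\B(I)$, so an element $b\in\A(I)$ with $b\Omega\in\H_\B$
lies in $\B(I)$; see \cite[Sect.~2.3]{CW}.

\subsection{Diffeomorphism covariance}

\begin{definition}
A \textbf{covariant action} is a group homomorphism
$W:\diff\to{\mathcal U}(\H)/\TT$ such that
$W(\gamma)\A(I)W(\gamma)^*=\A(\gamma I)$ for all $\gamma$ and $I$.
No continuity is assumed. The action is \textbf{local} if $W(\gamma)$
commutes with $\A(I)$ whenever $\gamma|_I={\rm id}$. A \textbf{conformal
net} is a M\"obius covariant net with a local, strongly continuous
covariant action $V$ extending $U$.
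\end{definition}

The stress-energy tensor of $V$ is denoted by $T$. Thus $e^{iT(f)}$
represents the time one flow of the vector field $f$. We quote two results
about conformal nets.
\begin{itemize}
\item[(A)] $V$ is the only local, strongly continuous covariant action
extending $U$ (\cite{We1}; see also \cite[Sect.~6]{CKLW}). As in
\cite[Corollary 5.8]{CW}, it follows that $G$ commutes with all
$V(\gamma)$.
\item[(B)] Every conformal net has finite multiplicities (Henriques and
Tener \cite[Theorem B]{HT2}).
\end{itemize}
For nets constructed from vertex operator algebras, including those of
Corollary \ref{examples}, (B) holds by construction.

Let $\diffc(I)$ be the group of diffeomorphisms with compact support in
$I$. These groups are simple and nonabelian, and together they generate
$\diff$; see \cite[Sect.~3.1]{CKLW} and the references there. Given a
finite cover of $S^1$ by intervals, every $\gamma$ near the identity is a
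product of diffeomorphisms, one supported in each of these intervals,
which tend to the identity when $\gamma$ does \cite{DFK}.

\begin{lemma}\label{norep}
The abstract group $\diffc(I)$ has no nontrivial finite dimensional
unitary representation. If a group $\Gamma$ has this property and $\A$ has
finite multiplicities, then every homomorphism $\Gamma\to G$ is trivial.
\end{lemma}
\begin{proof}
Let $\pi$ be a finite dimensional representation and let
$I_1,I_2,\ldots\subset I$ be disjoint intervals. The linear spans $E_m$ of
$\bigcup_{k\geq m}\pi(\diffc(I_k))$ decrease, so $E_m=E_{m+1}$ for some
$m$. Then $\pi(\diffc(I_m))$ lies in $E_{m+1}$ and commutes with it, hence
is abelian. Thus $\pi$ is not injective, and by simplicity it is trivial.
The second claim holds because $G$ preserves each $\H_n$.
\end{proof}

\subsection{Fields and currents}\label{currents}

We need very little from the notion of a field.

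\begin{definition}\label{field}
A \textbf{field of weight $n$} of a M\"obius covariant net is a family of
self-adjoint operators $X(f)$, $f\in C_c^\infty(\RR,\RR)$, having $\Omega$
in their domains, such that
\begin{itemize}
\item[1.] if $\supp f\subset I$, then $X(f)$ is affiliated with $\A(I)$
and $\A(I)'\Omega$ is a core for it;
\item[2.] $f\mapsto X(f)\Omega$ is a distribution with values in
$\Omega^\perp$, and
\[
U_{x,r}X(f)\Omega=r^{n-1}X\big(f((\,\cdot-x)/r)\big)\Omega.
\]
\end{itemize}
\end{definition}

The core condition is automatic if $X(f)$ is essentially self-adjoint on
every core for $L_0$, because $\A(I')\Omega$ contains such a core. To recall
why, take an interval $L$ with $\overline L\subset I'$. If $b\in\A(L)$ and
$k$ is smooth with support close to $0$, then
$\int k(t)e^{itL_0}b\Omega\,dt\in\A(I')\Omega$. By the Reeh--Schlieder
property, the images of these vectors under $1+L_0$ are total. In
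particular $T$ is a field of weight $2$, if $f$ is read as the vector
field $f(x)\frac{d}{dx}$.

The remaining facts of this subsection are needed only in
Sects.~\ref{arbitrary} and \ref{weyl}.
\begin{itemize}
\item[(C)] The finite energy vectors of a conformal net form a unitary
vertex operator algebra, whose conformal vector $\nu$ has field $T$.
Its fields, smeared with functions supported in $I$, are affiliated with
$\A(I)$ (\cite[Theorem A]{HT1}, which applies by (B)).
\item[(D)] In a simple unitary vertex operator algebra the following holds;
see \cite[Sects.~5, 6 and 8]{CKLW} and \cite{BSM}. The space $\H_1$ is
spanned by Hermitian quasi-primary vectors, whose fields $j$ we call
\textbf{currents}. It generates a unitary subalgebra $\W$. The coset
construction gives $\nu=\nu^s+\nu^c$, where $\nu^s\in\W$, $\nu^c$ lies in
the commutant of $\W$, and both are Hermitian quasi-primary Virasoro
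vectors, possibly zero. Their fields $T^s,T^c$ and the currents are
M\"obius covariant and obey linear energy bounds. Smeared with real smooth
functions, they are essentially self-adjoint on every core for $L_0$.
Moreover $e^{iT^c(f)}$ commutes with $e^{ij(g)}$, and the Weyl relations
hold: $e^{ij(f+g)}$ is a scalar multiple of $e^{ij(f)}e^{ij(g)}$.
\end{itemize}
So the currents and $T^c$ are fields in the sense of Definition
\ref{field}, of weights $1$ and $2$.

\subsection{Noncommutative $L^p$ spaces}

We use the Haagerup spaces $L^p(\M)$ for $p=1,2,4$, with their H\"older
inequality \cite{Te,HJX}. Normal states are regarded as elements of
$L^1(\M)$. We identify $\H$ with $L^2(\M)$ so that $b\Omega=b\omega^{1/2}$.
Then $\M'$ consists of the right multiplications by elements of $\M$, and
$\Delta^{1/4}b\Omega=\omega^{1/4}b\omega^{1/4}$. If $\varphi$ is a faithful
normal state, then $\M\varphi^{1/4}$ and $\varphi^{1/4}\M$ are dense in
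$L^4(\M)$. An automorphism $\alpha$ of $\M$ has a standard unitary
implementation $u_\alpha$. The map $\alpha\mapsto u_\alpha$ is a
homomorphism, and
\begin{equation}\label{standard}
u_\alpha(\varphi^{1/4}b\varphi^{1/4})=\omega^{1/4}\alpha(b)\omega^{1/4}
\qquad(\varphi=\omega\circ\alpha).
\end{equation}
For positive $h,k\in L^p(\M)$, $p=1,2$, the generalized Powers--St\o rmer
inequality (Kosaki's appendix to \cite{HN}) reads
$\|h^{1/2}-k^{1/2}\|_{2p}^2\leq\|h-k\|_p$. In particular
\begin{equation}\label{PS}
\|\varphi^{1/4}-\omega^{1/4}\|_4\leq\|\varphi-\omega\|^{1/4}.
\end{equation}
Finally, let $\sigma:\N_1\to\N_2$ be a normal unital embedding of von
Neumann algebras and $\psi$ a faithful normal positive functional on
$\N_2$. Then
\begin{equation}\label{monotone}
(\psi\circ\sigma)^{1/4}\,b\,(\psi\circ\sigma)^{1/4}\longmapsto
\psi^{1/4}\sigma(b)\psi^{1/4}
\end{equation}
extends to a contraction $L^2(\N_1)\to L^2(\N_2)$ which preserves
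positivity \cite[Theorem 5.1]{HJX}. Since the positive cones are
self-dual, its adjoint preserves positivity too.

\section{Local automorphisms at short distance}\label{short}

In this section and the next, $\A$ is a M\"obius covariant net with finite
multiplicities. We start with some vacuum estimates; compare \cite{FJ}.
For $b\in\M$ put $\|b\|_\omega=\|\Delta^{1/4}b\Omega\|$. Note that
$\|b-\omega(b)\|_\omega^2\leq\|b\|_\omega^2\leq\|b\Omega\|\,\|b^*\Omega\|$.

\begin{lemma}\label{vacuum}
Let $b,c\in\M$ with $\omega(b)=\omega(c)=0$.
\begin{itemize}
\item[(i)] If $R\geq1$ and $y\in\A(I_{0,R})'$, then
$|\omega(yb)|\leq R^{-d}\|y\|\,\|b\|_\omega$.
\item[(ii)] If $|t|\geq2$, then
$|\ip{c\Omega}{U_{t,1}b\Omega}|\leq(2/|t|)^{2d}\|c\|_\omega\|b\|_\omega$.
\item[(iii)] If $b=b^*$, $f\in C_c^\infty(\RR)$ and $r>0$, then
\[
\Big\|r^{-d}\int f(x)U_{x,r}b\Omega\,dx\Big\|\leq C_f\|b\Omega\|,
\]
where $C_f$ does not depend on $b$ or $r$.
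\end{itemize}
\end{lemma}
\begin{proof}
Let $L=I_{0,R}$. By covariance and (\ref{BDL}),
\[
\|\Delta_L^{1/4}b\Omega\|=\|R^{-L_0}\Delta^{1/4}b\Omega\|
\leq R^{-d}\|b\|_\omega .
\]
Since $\Delta_{L'}=\Delta_L^{-1}$, we have
$\omega(yb)=\ip{\Delta_{L'}^{1/4}y^*\Omega}{\Delta_L^{1/4}b\Omega}$, and
(i) follows. For (ii) take $R=|t|/2$. The scalar product equals
$\ip{\Delta_L^{1/4}c\Omega}{\Delta_{L'}^{1/4}U_{t,1}b\Omega}$. Applying
(\ref{monotone}) to $\A(I_{t,R})\subset\A(L')$, we see that the second
vector has norm at most $\|\Delta_L^{1/4}b\Omega\|$. This proves (ii).

For (iii) assume $\|b\Omega\|=1$ and put
$F(t)=\ip{b\Omega}{U_{t,1}b\Omega}$. By (ii), $F(t)=\int e^{itp}m(p)\,dp$
with $m\geq0$ of class $C^{2d-2}$. Positivity of the energy gives $m(p)=0$
for $p\leq0$. Hence $m^{(k)}(0)=0$ for $k\leq2d-2$. By locality
$F(t)=F(-t)$ for $|t|\geq2$. So for $p>0$
\[
m(p)=m(p)-m(-p)=\frac1{2\pi}\int_{-2}^2e^{-itp}\big(F(t)-F(-t)\big)\,dt.
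\]
Thus $m^{(2d-1)}$ is bounded on $(0,\infty)$ by a constant depending only
on $d$, and $m(p)\leq C_dp^{2d-1}$. With $\hat f(q)=\int f(x)e^{iqx}dx$, the
square of the norm in (iii) is
\[
r^{-2d}\int_0^\infty|\hat f(p/r)|^2m(p)\,dp
\leq C_d\int_0^\infty|\hat f(q)|^2q^{2d-1}dq.\qedhere
\]
\end{proof}

\begin{definition}
Let $J$ be an interval. A \textbf{$J$-automorphism} is an automorphism
$\alpha$ of $\A(J)$ such that $\alpha(\A(I))=\A(I)$ for all intervals
$I\subset J$.
\end{definition}

By M\"obius covariance we may always suppose that $J$ is a bounded
interval of $\RR$. Given $\alpha$, we fix a unitary $u$ with
$\alpha=\Ad u|_{\A(J)}$, and put
\[
\Psi=u^*\Omega,\qquad\varphi=\omega\circ\alpha .
\]
The vector $\Psi$ induces $\varphi$ on $\A(J)$ and is cyclic for $\A(J)'$.
If $I_{x,r}\subset J$, then
$\alpha_{x,r}=\iota_{x,r}^{-1}\circ\alpha\circ\iota_{x,r}$ is an
$I_{0,1}$-automorphism. On $\M$ we set
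\[
\varphi_{x,r}=\omega\circ\alpha_{x,r}=\varphi\circ\iota_{x,r},\qquad
\delta(x,r)=\|\varphi_{x,r}-\omega\|.
\]
Where it is defined, $\delta(x,r)$ is a supremum of continuous functions
of $x$, hence measurable. Elsewhere we put $\delta(x,r)=0$.

\begin{lemma}\label{average}
We have $\sup_x\delta(x,r)\to0$ as $r\to0$. Moreover
$\int\delta(x,r)\,dx\leq Cr^{1/2}$ with $C$ independent of $r$.
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{elementary}(ii). For the second, fix
$y\in\A(J)'$ with $\ip{y\Psi}{\Omega}=1$. Given $s\in[0,2r)$, let
$x_1,\ldots,x_N$ be the points of $s+2r\mathbb Z$ with
$I_{x_k,r}\subset J$. Then $N\leq|J|/2r$. Choose self-adjoint contractions
$b_k\in\A(I_{x_k,r})$ with $(\varphi-\omega)(b_k)=\delta(x_k,r)$, and let
$Z=\sum_kb_k$.

By Lemma \ref{vacuum}(ii), the vacuum covariance of $b_k$ and $b_l$ is at
most $|k-l|^{-2}$ in absolute value for $k\neq l$. So
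$\|(Z-\omega(Z))\Omega\|^2\leq5N$. The operators $\alpha(b_k)$ lie in the
same algebras as the $b_k$. Therefore also
\[
\|(Z-\varphi(Z))\Psi\|^2=\|(\alpha(Z)-\omega(\alpha(Z)))\Omega\|^2\leq5N.
\]
It follows that
\begin{align*}
\sum_k\delta(x_k,r)&=\varphi(Z)-\omega(Z)\\
&=\ip{y\Psi}{(Z-\omega(Z))\Omega}-\ip{y(Z-\varphi(Z))\Psi}{\Omega}
\leq2\|y\|\sqrt{5N}.
\end{align*}
Now integrate over $s$.
\end{proof}

Next we compare two consecutive scales. Put
\[
\sigma=\iota_{0,1/2}:\M\to\M,\qquad Q=2^{-L_0}.
\]
The operator $Q$ is compact and has dense range. Let $\psi$ be a faithful
normal state of $\M$. Following Connes' $2\times2$ matrix device, apply
(\ref{monotone}) to the endomorphism ${\rm id}\otimes\sigma$ of $M_2(\M)$
and the functional $(b_{kl})\mapsto\psi(b_{11})+\omega(b_{22})$. The
resulting contraction of $L^2(M_2(\M))$ acts entry by entry. On the entry
$(2,2)$ it is $Q$, by (\ref{BDL}). On the entries $(1,1)$ and $(1,2)$ it
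gives contractions $R_\psi$ and $S_\psi$ of $\H$:
\begin{align*}
R_\psi\big((\psi\circ\sigma)^{1/4}b(\psi\circ\sigma)^{1/4}\big)
&=\psi^{1/4}\sigma(b)\psi^{1/4},\\
S_\psi\big((\psi\circ\sigma)^{1/4}b\,\omega^{1/4}\big)
&=\psi^{1/4}\sigma(b)\omega^{1/4}.
\end{align*}
Since $\|\psi\circ\sigma-\omega\|\leq\|\psi-\omega\|$, H\"older's
inequality and (\ref{PS}) give
\begin{equation}\label{bounded}
\|(D-Q)\,\omega^{1/4}b\omega^{1/4}\|\leq4\|\psi-\omega\|^{1/4}\|b\|
\qquad(D=R_\psi\text{ or }S_\psi).
\end{equation}
Let $P$ be the projection onto $\H_d$, and let $\beta=1/(4d+4)$.

\begin{lemma}\label{holder}
There is a constant $C_0$, independent of $\psi$, such that
$\|(S_\psi-Q)P\|\leq C_0\|\psi-\omega\|^\beta$.
\end{lemma}
\begin{proof}
As $\dim\H_d<\infty$, it is enough to treat one vector $\xi\in\H_d$ at a
time. The subspace $P\Delta^{1/4}\M\Omega$ is dense in $\H_d$, hence equal
to it. So $\xi=P\Delta^{1/4}b\Omega$ for some $b\in\M$ with $\omega(b)=0$.
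Put $b_t=t^{-d}\iota_{0,t}(b)$ for $0<t\leq1$. By (\ref{BDL}),
$\|\Delta^{1/4}b_t\Omega-\xi\|\leq t\|b\|$. Then (\ref{bounded}) yields
\[
\|(S_\psi-Q)\xi\|\leq\big(2t+4\|\psi-\omega\|^{1/4}t^{-d}\big)\|b\|.
\]
If $\psi\ne\omega$, take $t=(\|\psi-\omega\|/2)^\beta$. If $\psi=\omega$,
then $S_\psi=Q$.
\end{proof}

The first assertion below is a variant of the compactness argument of
\cite{We2}, which is based there on the split property.

\begin{proposition}\label{compact}
Let $\alpha_n$ be $I_{0,1}$-automorphisms such that
$\psi_n=\omega\circ\alpha_n\to\omega$ in norm. Then
\begin{itemize}
\item[(i)] every subsequence of $u_{\alpha_n}$ has a subsequence which
converges strongly to an element of $G$;
\item[(ii)] $\|S_{\psi_n}-Q\|\to0$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $u_n=u_{\alpha_n}$, $R_n=R_{\psi_n}$ and $S_n=S_{\psi_n}$. By
(\ref{bounded}), $R_n\to Q$ and $S_n\to Q$ strongly.

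(i) Let $v_n$ be the standard implementation of the automorphism
$\sigma^{-1}\circ\alpha_n\circ\sigma$ of $\M$. Composing $\omega$ with this
automorphism gives $\psi_n\circ\sigma$. Hence (\ref{standard}) shows that
\begin{equation}\label{intertwine}
u_nR_n=Qv_n.
\end{equation}
Pass to a subsequence along which $v_n$ converges weakly to a contraction
$v$. Since $Q$ is compact, $\|Qv\xi\|=\lim\|R_n\xi\|=\|Q\xi\|$ for all
$\xi$.

We claim that $v$ restricts to a unitary of each $\H_k$. Suppose that this
holds for the indices below $k$. Being a contraction, $v$ then preserves
$\bigoplus_{l\geq k}\H_l$. For $\xi\in\H_k$ we get
\[
2^{-k}\|\xi\|=\|Qv\xi\|\leq2^{-k}\|v\xi\|\leq2^{-k}\|\xi\|.
\]
So $v$ maps $\H_k$ isometrically into itself, and onto itself because the
dimension is finite. This proves the claim.

Thus $v$ is unitary and commutes with $Q$, and $v_n\to v$ strongly. By
(\ref{intertwine}), $u_nQ\xi\to Qv\xi=vQ\xi$. Hence $u_n\to v$ and
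$u_n^*\to v^*$ strongly. It follows that $v$ normalizes $\A(I)$ for all
$I\subset I_{0,1}$. Also $v^*\Omega=\lim\psi_n^{1/2}=\Omega$. By Lemma
\ref{elementary}(i), $v\in G$.

(ii) Along a subsequence as above, $R_n=u_n^*Qv_n\to v^*Qv=Q$ in norm,
since $Q$ is compact. Hence $\|R_n-Q\|\to0$ along the whole sequence. We
transfer this to $S_n$ by positivity.

If $\left(\begin{smallmatrix}h&\xi\\ \xi^*&k\end{smallmatrix}\right)$ is a
positive element of $L^2(M_2(\M))$, then $\xi=h^{1/2}ck^{1/2}$ for a
contraction $c\in\M$. This follows by taking the polar decompositions of
the two columns of its square root. Now let $\chi_n\in L^2(\M)$ be unit
vectors. The matrices
$\left(\begin{smallmatrix}|\chi_n^*|&\chi_n\\
\chi_n^*&|\chi_n|\end{smallmatrix}\right)$ are positive, and the adjoint of
(\ref{monotone}) preserves positivity. Therefore
\[
S_n^*\chi_n=\big(R_n^*|\chi_n^*|\big)^{1/2}\,c_n\,\big(Q|\chi_n|\big)^{1/2},
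\qquad c_n\in\M,\quad\|c_n\|\leq1.
\]
The sequences $R_n^*|\chi_n^*|$ and $Q|\chi_n|$ are relatively compact in
$L^2(\M)$. So every subsequence has a subsequence along which their square
roots converge in $L^4(\M)$. Approximate the two limits by elements of
$\omega^{1/4}\M$ and $\M\omega^{1/4}$ respectively. For any $\epsilon>0$ we
obtain $a,a'\in\M$ such that, along this subsequence,
\[
\limsup_n\|S_n^*\chi_n-\omega^{1/4}ac_na'\omega^{1/4}\|\leq\epsilon .
\]
By (\ref{bounded}), $\limsup_n\|(S_n-Q)S_n^*\chi_n\|\leq2\epsilon$. As the
$\chi_n$ were arbitrary, $\|(S_n-Q)S_n^*\|\to0$. Strong convergence and the
compactness of $Q$ give $\|(S_n-Q)Q\|\to0$ as well. Subtracting,
\[
\|S_n-Q\|^2=\|(S_n-Q)(S_n-Q)^*\|\to0.\qedhere
\]
\end{proof}

By a \textbf{scaling limit} of a $J$-automorphism $\alpha$ we mean a strong
limit of the standard implementations of $\alpha_{x_n,r_n}$, where
$I_{x_n,r_n}\subset J$ and $r_n\to0$. By Lemma \ref{average} and
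Proposition \ref{compact}, every sequence of this form has a convergent
subsequence, and all scaling limits belong to $G$.

\section{Local automorphisms and fields of lowest weight}\label{fields}

We keep a $J$-automorphism $\alpha$ and the notation attached to it. In
the next estimate it is essential that the exponent is exactly $d$.

\begin{proposition}\label{cluster}
Let $K\subset J$ be compact. There are $r_0>0$, with $I_{x,r_0}\subset J$
for $x\in K$, and an integrable function $E:K\to[1,\infty]$ with the
following property. Put $r_n=2^{-n}r_0$. If $y\in\A(J)'$ and
$\ip{y\Psi}{\Omega}=0$, then
\[
|\ip{y\Psi}{\iota_{x,r_n}(b)\Omega}|\leq
6\cdot2^{-nd}E(x)\,\|y\|\,\|\varphi_{x,r_n}^{1/4}b\,\omega^{1/4}\|
\]
for all $x\in K$, $n\geq0$ and $b\in\M$.
\end{proposition}
\begin{proof}
Fix $\tau>0$ with $(1+\tau)2^{-\beta/2}<1$. For $x\in K$ and $k\geq0$ write
\[
\varphi_k=\varphi_{x,r_k},\qquad S_k=S_{\varphi_k},\qquad
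t_k(x)=6\cdot2^dC_0\,\delta(x,r_k)^\beta .
\]
By Lemma \ref{average} and Proposition \ref{compact}(ii) we can take $r_0$
so small that, for all $x\in K$ and $k\geq0$,
\begin{equation}\label{small}
\delta(x,r_k)\leq\tfrac1{16},\qquad 6\|S_k-Q\|\leq2^{-d-1},\qquad
t_k(x)\leq\tau.
\end{equation}
Define $E(x)=\prod_{k\geq0}(1+t_k(x))$. Expanding the product gives
$E\leq1+\sum_k(1+\tau)^kt_k$. By Lemma \ref{average} and H\"older's
inequality, $\int_Kt_k=O(2^{-k\beta/2})$. Hence $E$ is integrable.

Now fix $x$, $n$ and $b$. For $0\leq k\leq n$ set
\[
e_k=\varphi_k^{1/4}\omega^{1/4},\qquad
\zeta_k=\varphi_k^{1/4}\sigma^{n-k}(b)\,\omega^{1/4}.
\]
Since $\varphi_k\circ\sigma=\varphi_{k+1}$, we have $S_ke_{k+1}=e_k$ and
$S_k\zeta_{k+1}=\zeta_k$. Moreover $\|e_k\|\leq1$, and
$\|e_k-\Omega\|\leq\frac12$ by (\ref{PS}). So the idempotent
\[
\Pi_k\xi=\xi-\frac{\ip{\Omega}{\xi}}{\ip{\Omega}{e_k}}\,e_k,
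\]
whose range is $\Omega^\perp$ and whose kernel is $\CC e_k$, has norm at
most $3$. The vectors $\xi_k=\Pi_k\zeta_k\in\Omega^\perp$ satisfy
\[
\xi_k=\Pi_kS_k\xi_{k+1}=Q\xi_{k+1}+\Pi_k(S_k-Q)\xi_{k+1}.
\]

We measure them in the norm $N(\xi)=\|P\xi\|+\|(1-P)\xi\|$, which lies
between $\|\xi\|$ and $2\|\xi\|$. For $\xi\perp\Omega$, the definition of
$d$, Lemma \ref{holder} and (\ref{small}) give
\begin{align*}
N(Q\xi)&\leq2^{-d}\|P\xi\|+2^{-d-1}\|(1-P)\xi\|,\\
N(\Pi_k(S_k-Q)\xi)&\leq2^{-d}t_k(x)\|P\xi\|+2^{-d-1}\|(1-P)\xi\|.
\end{align*}
Thus $N(\xi_k)\leq2^{-d}(1+t_k(x))N(\xi_{k+1})$, and by iteration
\begin{equation}\label{iterate}
\|\xi_0\|\leq6\cdot2^{-nd}E(x)\|\zeta_n\|.
\end{equation}

It remains to express the matrix element through $\xi_0$. We have
$\xi_0=\varphi_0^{1/4}c\,\omega^{1/4}$, where $c=\sigma^n(b)-\lambda$ for
some $\lambda\in\CC$. Note that
$\iota_{x,r_0}(c)=\iota_{x,r_n}(b)-\lambda$. The vector $U_{x,r_0}^*\Psi$
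induces $\varphi_0$ on $\M$, and $\iota_{x,r_0}^{-1}(y)\in\M'$. Hence
$U_{x,r_0}^*y\Psi=\varphi_0^{1/2}m$ for some $m\in\M$ with
$\|m\|\leq\|y\|$. Using $\ip{y\Psi}{\Omega}=0$ we find
\[
\ip{y\Psi}{\iota_{x,r_n}(b)\Omega}
=\ip{\varphi_0^{1/2}m}{c\,\omega^{1/2}}
=\ip{\varphi_0^{1/4}m\,\omega^{1/4}}{\xi_0}.
\]
This is at most $\|y\|\,\|\xi_0\|$ in absolute value, and (\ref{iterate})
completes the proof.
\end{proof}

\begin{theorem}\label{shift}
Let $\A$ be a M\"obius covariant net with finite multiplicities, $\alpha$
a $J$-automorphism and $X$ a field of weight $d$. Suppose that all scaling
limits of $\alpha$ commute with all the operators $X(h)$. Then for every
$f\in C_c^\infty(J,\RR)$ there is $\lambda\in\RR$ such that
\[
\alpha(e^{itX(f)})=e^{-it\lambda}e^{itX(f)}\qquad(t\in\RR).
\]
\end{theorem}
\begin{proof}
For $y\in\A(J)'$ consider the continuous real linear map
\[
\ell_y(\xi)=\ip{yu^*\xi}{\Omega}-\ip{y\Psi}{\xi}\qquad(\xi\in\H).
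\]
If $Y\in\A(J)$ is self-adjoint, then
\begin{equation}\label{ell}
\ell_y(Y\Omega)=\ip{y\Psi}{(\alpha^{-1}(Y)-Y)\Omega}.
\end{equation}
We first show that $\ell_y(X(f)\Omega)=0$ whenever $\ip{y\Psi}{\Omega}=0$.

Fix $h\in C_c^\infty(I_{0,1},\RR)$ with $\int h=1$, and let $\epsilon>0$.
Truncating $X(h)$ and subtracting a constant, we obtain a bounded
self-adjoint function $a\in\M$ of $X(h)$ with $\omega(a)=0$ and
$\|a\Omega-X(h)\Omega\|\leq\epsilon$. Take $r_n$ from Proposition
\ref{cluster} with $K=\supp f$, and define
\[
Y_n=r_n^{-d}\int f(x)\,\iota_{x,r_n}(a)\,dx\in\A(J).
\]
With $h_r=r^{-1}h(\,\cdot/r)$, the covariance of $X$ gives
\[
r^{-d}\int f(x)U_{x,r}X(h)\Omega\,dx=X(f*h_r)\Omega\longrightarrow
X(f)\Omega\qquad(r\to0).
\]
The vector $a\Omega-X(h)\Omega$ is a limit of vectors $b\Omega$ with
$b=b^*\in\M$ and $\omega(b)=0$. So Lemma \ref{vacuum}(iii) extends to it,
and
\begin{equation}\label{approx}
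\limsup_n\|Y_n\Omega-X(f)\Omega\|\leq C_f\,\epsilon .
\end{equation}

Put $b_{x,n}=\alpha_{x,r_n}^{-1}(a)-a$. Then
$\sup_{x\in K}\|b_{x,n}\Omega\|\to0$. Otherwise Proposition
\ref{compact}(i) would produce a scaling limit which does not commute with
$a$. Since $b_{x,n}$ is self-adjoint, (\ref{PS}) gives
\[
\epsilon_n:=\sup_{x\in K}\|\varphi_{x,r_n}^{1/4}b_{x,n}\omega^{1/4}\|
\leq\sup_{x\in K}\big(2\|a\|\,\delta(x,r_n)^{1/4}+\|b_{x,n}\Omega\|\big)
\longrightarrow0.
\]
Now $\alpha^{-1}(Y_n)-Y_n=r_n^{-d}\int f(x)\iota_{x,r_n}(b_{x,n})\,dx$. If
$\ip{y\Psi}{\Omega}=0$, then (\ref{ell}) and Proposition \ref{cluster} imply
\[
|\ell_y(Y_n\Omega)|\leq
6\,r_0^{-d}\,\|y\|\,\epsilon_n\int_K|f(x)|E(x)\,dx\longrightarrow0.
\]
As $\epsilon$ in (\ref{approx}) is arbitrary, $\ell_y(X(f)\Omega)=0$.

Both $\ell_y(X(f)\Omega)$ and $\ip{y\Psi}{\Omega}$ are antilinear in $y$.
Hence there is $\lambda\in\CC$ with
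$\ell_y(X(f)\Omega)=\lambda\ip{y\Psi}{\Omega}$ for all $y\in\A(J)'$.
Take $y=y_2^*u^*y_1u$ with $y_1,y_2\in\A(J)'$. The identity becomes
\[
\ip{X(f)y_1\Omega}{uy_2\Omega}
=\ip{y_1\Omega}{u(X(f)+\lambda)y_2\Omega}.
\]
Because $\A(J)'\Omega$ is a core for the self-adjoint operator $X(f)$, we
conclude that $X(f)+\lambda\subset u^*X(f)u$. So $\lambda$ is real and the
two operators are equal.
\end{proof}

\section{Uniqueness in the absence of currents}\label{without}

From now on $\A$ is a conformal net. By (B), the preceding two sections
apply to it.

\begin{lemma}\label{extend}
Let $\alpha$ be a $J$-automorphism such that $\alpha(e^{iT(f)})$ is a scalar
multiple of $e^{iT(f)}$ for every real vector field $f$ supported in $J$.
Then $\alpha$ is implemented by a unique element of $G$.
\end{lemma}
\begin{proof}
We may take $J=I_{0,1}$. Let $s,t\in(0,1)$. There is a vector field $f$
supported in $J$ whose time one flow agrees with $x\mapsto tx$ on
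$I_{0,s}$. By the locality of $V$, $\Ad e^{iT(f)}=\iota_{0,t}$ on
$\A(I_{0,s})$. By hypothesis $\alpha$ commutes with $\Ad e^{iT(f)}$. So
$\alpha(\iota_{0,t}(b))=\iota_{0,t}(\alpha(b))$ for $b\in\A(I_{0,s})$, and
\[
(\varphi-\omega)(b)=(\varphi-\omega)(\iota_{0,t}(b)).
\]
The right side tends to zero with $t$, by Lemma \ref{elementary}(ii). By
additivity $\varphi=\omega$ on $\M$. Hence $u_\alpha\Omega=\Omega$, and
$u_\alpha\in G$ by Lemma \ref{elementary}(i). Uniqueness follows from the
Reeh--Schlieder property.
\end{proof}

\begin{theorem}\label{nocurrents}
Let $\A$ be a conformal net with no currents.
\begin{itemize}
\item[(i)] For every interval $J$, every $J$-automorphism is implemented by
a unique internal symmetry.
\item[(ii)] Every unitary which normalizes all the algebras $\A(I)$ is a
scalar multiple of an internal symmetry.
\item[(iii)] $V$ is the only covariant action of $\diff$ on $\A$.
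\end{itemize}
\end{theorem}
\begin{proof}
(i) We have $\H_1=0$ and $0\neq L_{-2}\Omega\in\H_2$. So $d=2$, and $T$ is
a field of weight $d$. Scaling limits lie in $G$, hence commute with $T$
by (A). Apply Theorem \ref{shift} and Lemma \ref{extend}.

(ii) By (i), such a unitary $w$ acts on each $\A(J)$ as a unique
$g_J\in G$. By uniqueness $g_I=g_J$ when $I\subset J$, so $g=g_J$ does not
depend on $J$. Then $g^*w$ is a scalar by irreducibility.

(iii) Let $W$ be a covariant action. Then $W(\gamma)V(\gamma)^*$ normalizes
all local algebras. By (ii) it is represented by a unique $g(\gamma)\in G$.
Since $G$ commutes with $V$, the map $g$ is a homomorphism. By Lemma
\ref{norep} it is trivial on each $\diffc(I)$, and these groups generate
$\diff$.
\end{proof}

\begin{corollary}\label{haag}
Let $\A$ be a conformal net with no currents, and let $(\tilde\A,\tilde U)$
be any M\"obius covariant net, with vacuum $\tilde\Omega$. If a unitary $w$
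satisfies $w\A(I)w^*=\tilde\A(I)$ for all $I$, then
$w\Omega\in\CC\tilde\Omega$ and $wUw^*=\tilde U$.
\end{corollary}
\begin{proof}
Conformal nets are split \cite{MTW}. So the theorem of Weiner \cite{We2}
recalled in the introduction provides a unitary $w_0$ which matches the
local algebras, the vacua and the M\"obius representations. Apply Theorem
\ref{nocurrents}(ii) to $w_0^*w$.
\end{proof}

\begin{corollary}\label{examples}
For a Virasoro net of any central charge, only the scalar unitaries
normalize all local algebras. For the moonshine net, the unitaries which
normalize all local algebras form the direct product of $\TT$ and the
Monster group.
\end{corollary}
\begin{proof}
In both cases $\H_1=0$. For a Virasoro net $V$ is irreducible, so $G$ is
trivial by (A). For the moonshine net $G$ is the Monster \cite{KL}.
\end{proof}

Diffeomorphism covariance cannot be omitted from Theorem
\ref{nocurrents}(ii). The M\"obius covariant nets generated by the
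derivatives of the ${\rm U}(1)$ current \cite{GLW} have finite
multiplicities and $\H_1=0$. Their Weyl operators normalize all local
algebras but move the vacuum.

\section{Uniqueness for arbitrary conformal nets}\label{arbitrary}

When currents are present, a $J$-automorphism need not preserve the
vacuum. Still, a group such as $\diffc(J')$ cannot act by
$J$-automorphisms in a nontrivial way.

\begin{proposition}\label{trivial}
Let $\A$ be a conformal net and $\Gamma$ a group with no nontrivial finite
dimensional unitary representation. Then every homomorphism
$\gamma\mapsto\alpha^\gamma$ from $\Gamma$ to the group of
$J$-automorphisms is trivial.
\end{proposition}
\begin{proof}
\emph{Step 1: fields of weight $d$ are fixed.} This step uses only
M\"obius covariance and finite multiplicities. Let
$I_{x_n,r_n}\subset J$ with $r_n\to0$, and let $u_n(\gamma)$ be the
standard implementation of $(\alpha^\gamma)_{x_n,r_n}$. For each $\gamma$,
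Proposition \ref{compact}(i) shows that this sequence is relatively
compact in the strong topology, with all cluster points in $G$. Its limit
along a free ultrafilter defines a homomorphism $\Gamma\to G$, which is
trivial by Lemma \ref{norep}. So every scaling limit of every
$\alpha^\gamma$ is the identity.

If $X$ is a field of weight $d$ and $\supp f\subset J$, Theorem \ref{shift}
now gives $\alpha^\gamma(e^{iX(f)})=\chi(\gamma)e^{iX(f)}$ with
$\chi(\gamma)\in\TT$. The function $\chi$ is a character of $\Gamma$, so
$\chi=1$.

\emph{Step 2: the stress-energy tensor is fixed.} If $\H_1=0$ this is
Step 1. Assume therefore that $\H_1\neq0$, and use the notation of
Sect.~\ref{currents}. Let $\B(I)$ be generated by the unitaries $e^{ij(f)}$,
where $j$ is a current and $\supp f\subset I$. This is a M\"obius covariant
subnet. By Step 1, $\Gamma$ fixes $\B(J)$ pointwise.

The space $\H_\B$ reduces $L_0$ and all smeared currents, so it contains
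$\W$. The closure of $\W$ reduces $T^s(f)$. Hence
$e^{iT^s(f)}\Omega\in\H_\B$. For $\supp f\subset J$ it follows that
$e^{iT^s(f)}$ lies in $\B(J)$, and so it is fixed by $\Gamma$.

If $\nu^c=0$ we are done. Otherwise consider the subnet
$\C(I)=\A(I)\cap\B(S^1)'$. It contains $e^{iT^c(f)}$ for
$\supp f\subset I$. If $c\in\C(I)$ and $j$ is a current with modes $j_n$,
then
\[
\ip{j_{-1}\Omega}{c\Omega}=\ip{c^*\Omega}{j_1\Omega}=0.
\]
Thus $\H_\C\perp\H_1$, while $\nu^c\in\H_\C$. So the restriction of $\C$ to
$\H_\C$ is a M\"obius covariant net with finite multiplicities and $d=2$.
The restriction of $T^c$ is a field of weight $2$ of this net.

Let $\overline I\subset J$ and $c\in\C(I)$. Then $\alpha^\gamma(c)$ commutes
with $\B(J)$, which is fixed, and with $\B(I')$, by locality. These two
algebras generate $\B(S^1)$, by the Weyl relations and a partition of
unity. So $\alpha^\gamma(c)\in\C(I)$. Consequently $\Gamma$ acts by
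$J_1$-automorphisms of the restricted net $\C$ whenever
$\overline{J_1}\subset J$. Step 1, applied to that net, shows that $\Gamma$
fixes $e^{iT^c(f)}$ for $\supp f\subset J$. Finally $T(f)$ is the closure of
$T^s(f)+T^c(f)$. By the Trotter product formula, $\Gamma$ fixes
$e^{iT(f)}$.

\emph{Step 3.} By Lemma \ref{extend}, $\alpha^\gamma$ is implemented by a
unique $g(\gamma)\in G$. The homomorphism $g$ is trivial by Lemma
\ref{norep}.
\end{proof}

To obtain continuity we glue together infinitely many diffeomorphisms
with disjoint supports. This device is familiar from automatic continuity
theorems for homeomorphism groups \cite{RS,Ma}.

\begin{lemma}\label{continuity}
A local covariant action $W$ which extends $U$ is strongly continuous.
\end{lemma}
\begin{proof}
By the factorization of diffeomorphisms near the identity and by M\"obius
covariance, it suffices to show that $W(\gamma_n)\to1$ when
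$\gamma_n\to{\rm id}$ and all $\gamma_n$ are supported in $I_{0,1}$. By
locality and duality, $W(\gamma_n)$ is represented by a unitary $w_n\in\M$.
It is enough to prove that $|\omega(w_n)|\to1$. Indeed, for a suitable
choice of phases we then have $w_n\Omega\to\Omega$, and so $w_n\to1$ on the
dense subspace $\M'\Omega$.

Suppose instead that $|\omega(w_n)|\leq q<1$ along a subsequence. Fix $R>1$
with $q+1/R<1$. Choose pairwise disjoint intervals $J_k=I_{x_k,Rr_k}$,
$k\geq1$, inside a bounded interval, and let $g_k(x)=x_k+r_kx$. Choose
$n_k$ in the subsequence so large that $\eta_k=g_k\gamma_{n_k}g_k^{-1}$
satisfies $\|\eta_k-{\rm id}\|_{C^k(\RR)}\leq2^{-k}$. Then
\[
\eta={\rm id}+\sum_k(\eta_k-{\rm id})
\]
is a compactly supported smooth diffeomorphism of $\RR$, equal to $\eta_k$
on $J_k$. By locality, $W(\eta)$ and
$W(\eta_k)=\iota_{x_k,r_k}(w_{n_k})$ induce the same automorphism of
$\A(J_k)$.

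Apply Lemma \ref{elementary}(ii) to the state of $W(\eta)\Omega$, and
rescale. We find that the states induced by $w_{n_k}\Omega$ on
$\N=\A(I_{0,R})$ converge in norm to $\omega$. Their representatives
$\Phi_k$ in the natural cone of $(\N,\Omega)$ therefore converge to
$\Omega$. Also $w_{n_k}\Omega=y_k\Phi_k$ with contractions $y_k\in\N'$. Hence
$\omega(y_k^*w_{n_k})\to1$. But Lemma \ref{vacuum}(i), applied to
$w_{n_k}-\omega(w_{n_k})$, gives $|\omega(y_k^*w_{n_k})|\leq q+1/R<1$.
This is a contradiction.
\end{proof}

\begin{theorem}\label{general}
Let $\A$ be any conformal net and $W$ a covariant action of $\diff$ on it.
Then $W$ is local. If $W$ agrees with $U$ on $\mob$, then $W=V$.
\end{theorem}
\begin{proof}
For every interval $J$, the group $\diffc(J')$ acts through $\Ad W$ by
$J$-automorphisms. This action is trivial by Lemma \ref{norep} and
Proposition \ref{trivial}. If $\gamma|_I={\rm id}$, then
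$\gamma\in\diffc(J')$ for all $J$ with $\overline J\subset I$. By additivity
$W(\gamma)$ commutes with $\A(I)$. So $W$ is local. If it extends $U$, it
is strongly continuous by Lemma \ref{continuity}, and equals $V$ by (A).
\end{proof}

\section{Currents and nets admitting several diffeomorphism symmetries}
\label{weyl}

We finish by showing that the hypothesis of Theorem \ref{nocurrents} is
necessary. Hence the condition on $\mob$ in Theorem \ref{general} cannot be
dropped for any net with currents. The construction is the Weyl operator
example of \cite{We2}, which (C) makes available in every such net.

\begin{theorem}\label{iff}
For a conformal net $\A$ the following are equivalent.
\begin{itemize}
\item[(i)] $\A$ has no currents.
\item[(ii)] $V$ is the only covariant action of $\diff$.
\item[(iii)] $V$ is the only covariant action which is unitarily equivalent
to $V$.
\item[(iv)] Every unitary which normalizes all local algebras preserves
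$\CC\Omega$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem \ref{nocurrents} gives (i)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(iii) is clear.

Assume (iii), and let $w$ normalize all local algebras. Then $wVw^*$ is a
covariant action, so it equals $V$. Hence the line $\CC w\Omega$ is
invariant under $U$. Since $\mob$ has no nontrivial characters, $w\Omega$
is an invariant vector. By uniqueness of the vacuum, (iv) holds.

Finally suppose that (i) fails. Take a current $j$ and a real function
$f\in C^\infty(S^1)$ with $j(f)\Omega\neq0$, and let $w_t=e^{itj(f)}$. Since
$j(f)\Omega\perp\Omega$, we have $w_t\Omega\notin\CC\Omega$ for some $t$.
Let $I_0$ and $I$ be intervals with $\overline{I_0}\subset I$. Write
$f=f_1+f_2$ with $\supp f_1\subset I$ and $\supp f_2\subset I_0'$. By the
Weyl relations and locality,
\[
w_t\A(I_0)w_t^*=e^{itj(f_1)}\A(I_0)e^{-itj(f_1)}\subset\A(I).
\]
By additivity $w_t\A(I)w_t^*\subset\A(I)$. The same holds for $-t$, so $w_t$
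normalizes every local algebra. Thus (iv) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL} D. Buchholz, C. D'Antoni, R. Longo: Nuclearity and thermal
states in conformal field theory. \emph{Commun. Math. Phys.} {\bf 270}
(2007), 267--293.

\bibitem{BSM} D. Buchholz, H. Schulz-Mirbach: Haag duality in conformal
quantum field theory. \emph{Rev. Math. Phys.} {\bf 2} (1990), 105--125.

\bibitem{Ca} S. Carpi: Absence of subsystems for the Haag--Kastler net
generated by the energy-momentum tensor in two-dimensional conformal field
theory. \emph{Lett. Math. Phys.} {\bf 45} (1998), 259--267.

\bibitem{CGH} S. Carpi, T. Gaudio, R. Hillier: From vertex operator
superalgebras to graded-local conformal nets and back. arXiv:2304.14263.

\bibitem{CKLW} S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner: From vertex
operator algebras to conformal nets and back. \emph{Mem. Amer. Math. Soc.}
{\bf 254} (2018), no.~1213.

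\bibitem{CW} S. Carpi, M. Weiner: On the uniqueness of diffeomorphism
symmetry in conformal field theory. \emph{Commun. Math. Phys.} {\bf 258}
(2005), 203--221. arXiv:math/0407190.

\bibitem{DFK} C. D'Antoni, K. Fredenhagen, S. K\"oster: Implementation of
conformal covariance by diffeomorphism symmetry. \emph{Lett. Math. Phys.}
{\bf 67} (2004), 239--247.

\bibitem{FJ} K. Fredenhagen, M. J\"or\ss: Conformal Haag--Kastler nets,
pointlike localized fields and the existence of operator product
expansions. \emph{Commun. Math. Phys.} {\bf 176} (1996), 541--554.

\bibitem{GLW} D. Guido, R. Longo, H.-W. Wiesbrock: Extensions of conformal
nets and superselection structures. \emph{Commun. Math. Phys.} {\bf 192}
(1998), 217--244.

\bibitem{HJX} U. Haagerup, M. Junge, Q. Xu: A reduction method for
noncommutative $L_p$-spaces and applications. \emph{Trans. Amer. Math.
Soc.} {\bf 362} (2010), 2125--2165.

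\bibitem{HT1} A. G. Henriques, J. E. Tener: Every conformal net has an
associated unitary VOA. arXiv:2507.20735.

\bibitem{HT2} A. G. Henriques, J. E. Tener: A genus zero functorial CFT
associated to the vacuum sector of a conformal net. arXiv:2608.24437.

\bibitem{HN} F. Hiai, Y. Nakamura: Distance between unitary orbits in von
Neumann algebras (with an appendix by H. Kosaki). \emph{Pacific J. Math.}
{\bf 138} (1989), 259--294.

\bibitem{KL} Y. Kawahigashi, R. Longo: Local conformal nets arising from
framed vertex operator algebras. \emph{Adv. Math.} {\bf 206} (2006),
729--751.

\bibitem{Ma} K. Mann: Automatic continuity for homeomorphism groups and
applications. \emph{Geom. Topol.} {\bf 20} (2016), 3033--3056.

\bibitem{MTW} V. Morinelli, Y. Tanimoto, M. Weiner: Conformal covariance
and the split property. \emph{Commun. Math. Phys.} {\bf 357} (2018),
379--406.

\bibitem{RS} C. Rosendal, S. Solecki: Automatic continuity of homomorphisms
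and fixed points on metric compacta. \emph{Israel J. Math.} {\bf 162}
(2007), 349--371.

\bibitem{Te} M. Terp: \emph{$L^p$ spaces associated with von Neumann
algebras}. Notes, University of Copenhagen, 1981.

\bibitem{We1} M. Weiner: \emph{Conformal covariance and related properties
of chiral QFT}. Ph.D. thesis, Universit\`a di Roma ``Tor Vergata'', 2005.
arXiv:math/0703336.

\bibitem{We2} M. Weiner: An algebraic version of Haag's theorem.
\emph{Commun. Math. Phys.} {\bf 305} (2011), 469--485. arXiv:1006.4726.

\end{thebibliography}
\end{document}
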